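\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb E}

\title{Trees with at Most One Even Branch Vertex Have\\ Tournament Anti-Sidorenko Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oriented graph is \emph{tournament anti-Sidorenko (TAS)} if its homomorphism density in a tournament never exceeds its limiting density in a random tournament. Fox, Himwich, Mani and Zhou conjectured that every tree has a TAS orientation, and proved this for trees with at most one vertex of even degree. He, Mani, Nie, Tung and Wei settled caterpillars, and Chen, Clemen and Noel settled spiders with three legs. We prove the conjecture for every tree in which at most one vertex has even degree greater than two, with no restriction on the order or the maximum degree. In particular, it holds for all trees of maximum degree three, for all spiders, and for all subdivisions of the trees of Fox, Himwich, Mani and Zhou. We also bound the density of our orientation in terms of the irregularity of the tournament.
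\end{abstract}

\section{Introduction}

An \emph{oriented graph} is obtained from a simple graph by directing each edge, and a \emph{tournament} is obtained in this way from a complete graph. A \emph{homomorphism} from an oriented graph $H$ to a tournament $G$ is a map $V(H)\to V(G)$ that preserves directed edges. The \emph{homomorphism density} $t(H,G)$ is the probability that a uniformly random map $V(H)\to V(G)$ is a homomorphism.

For undirected graphs, every tree satisfies Sidorenko's inequality~\cite{Sidorenko}: among graphs of a given edge density, its density is asymptotically \emph{smallest} in a random graph. In tournaments the opposite can happen. Sah, Sawhney and Zhao~\cite{SSZ} showed that the density of a consistently directed path is asymptotically \emph{largest} in a random tournament. Fox, Himwich, Mani and Zhou~\cite{FHMZ} studied this property in general.

\begin{definition}
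We call an oriented graph $H$ \emph{tournament anti-Sidorenko (TAS)} if $t(H,G)\le 2^{-|E(H)|}$ for all tournaments $G$.
\end{definition}

\begin{conjecture}[{\cite[Conjecture 1.12]{FHMZ}}]\label{conj}
Every tree has a TAS orientation.
\end{conjecture}

They proved the conjecture for trees with at most one vertex of even degree. He, Mani, Nie, Tung and Wei~\cite{HMNTW} proved it for caterpillars and showed that two isomorphic branches at a common vertex can be pruned. A \emph{spider} is a subdivision of a star, and they asked about the spider with legs of lengths $2,3,4$. Chen, Clemen and Noel~\cite{CCN} answered this by an entropy method, which handles all spiders with three legs. For paths, Chen and Lin~\cite{CL} recently proved that every sufficiently long orientation with a small proportion of internal sources and sinks is TAS. Their proof is organized around the irregularity $d_1(W)$ of a tournament limit $W$, defined in Section~\ref{sec:prelim}, and uses a recurrence along the path.

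In this paper we develop a method that allows branching. A \emph{branch vertex} of a tree is a vertex of degree at least three.

\begin{theorem}\label{thm:main}
Every tree with at most one branch vertex of even degree has a TAS orientation.
\end{theorem}

There is no condition on the vertices of degree two, so the family in Theorem~\ref{thm:main} is closed under subdivision. This gives the following.

\begin{corollary}\label{cor:main}
Conjecture~\ref{conj} holds for every tree of maximum degree at most three, for every spider, and for every subdivision of a tree with at most one vertex of even degree.
\end{corollary}

Theorem~\ref{thm:main} contains the cases of paths, of spiders with three legs, and of trees with at most one vertex of even degree. It also gives the case of caterpillars, since pruning pairs of leaves as in~\cite[Theorem 1.3]{HMNTW} reduces a caterpillar to maximum degree at most three. We deduce it from a quantitative statement about rooted trees.

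\begin{theorem}\label{thm:quant}
Let $T$ be a rooted tree in which every vertex has either one child or an even number of children. Let $N$ be the number of vertices with an odd number of grandchildren. Then $T$ has an orientation $\vec T$ such that, for every tournamenton $W$,
\[
t(\vec T,W)\le 2^{-|E(T)|}\exp\bigl(-N\,d_1(W)/100\bigr).
\]
\end{theorem}

We do not prove Conjecture~\ref{conj} in full. In Concluding Remarks we explain why further branch vertices of even degree are not covered.

\section{Preliminaries}\label{sec:prelim}

Throughout, $T$ is a tree as in Theorem~\ref{thm:quant}, with root $\rho$, and $T_v$ is the subtree formed by $v$ and its descendants. A vertex is \emph{single} if it has exactly one child. Every other vertex, including a vertex with no children, is \emph{even}. Thus $N$ counts the vertices with an odd number of single children. When a vertex $v$ is under discussion, sums and products indexed by $c$ run over its children. Given an orientation, we put $\eps_c=1$ if the edge from the parent of $c$ points towards $c$, and $\eps_c=-1$ otherwise.

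\subsection{Tournamentons}

A \emph{tournamenton} is a measurable function $W:[0,1]^2\to[0,1]$ with $W(x,y)+W(y,x)=1$. We put
\[
t(H,W)=\int_{[0,1]^{V(H)}}\prod_{(v,w)\in E(H)}W(x_v,x_w)\,dx .
\]
A tournament $G$ gives a step function $W_G$, equal to $1/2$ on the diagonal blocks, and $t(H,G)\le t(H,W_G)$. It therefore suffices to bound densities in tournamentons.

We identify kernels with integral operators on $L^2[0,1]$. Put
\[
C=2W-1,\qquad h=C\one,\qquad \delta=d_1(W)=\|h\|_2^2,\qquad a=4/\pi^2=0.40528\ldots
\]
The operator $C$ is skew-adjoint, so $\int h=0$. For $\eps=\pm1$, let $K_\eps$ be the operator with kernel $1+\eps C(x,y)\in[0,2]$. Define $f_v=\prod_cK_{\eps_c}f_c$, an empty product being $\one$. Then $f_v\ge0$ and
\begin{equation}\label{eq:density}
2^{|E(T)|}\,t(\vec T,W)=\int f_\rho .
\end{equation}
If $\delta=0$, then every $f_v$ equals $\one$ and Theorem~\ref{thm:quant} holds with equality. We assume from now on that $\delta>0$.

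\subsection{Spectral tools}

The only outside result that the proof uses is due to Grzesik, Il'kovi\v c, Kielak and Kr\'al'.

\begin{theorem}[{\cite[Proposition 2.3 and Lemma 3.2]{GIKK}}]\label{thm:GIKK}
For every tournamenton, the operator norm of $C$ is at most $2/\pi=\sqrt a$, and $\delta\le1/3$.
\end{theorem}

Let $L^2_0$ be the space of functions with integral zero. For $\phi\in L^2_0$, let $C_0\phi$ be the projection of $C\phi$ onto $L_0^2$. Then
\begin{equation}\label{eq:C0}
C\phi=C_0\phi-\langle h,\phi\rangle .
\end{equation}
The operator $C_0$ is skew-adjoint on $L_0^2$, and $\Lambda=-C_0^2$ is self-adjoint with spectrum in $[0,a]$. By the spectral theorem, there is a probability measure $\nu$ on $[0,a]$ such that $\langle h,A(\Lambda)h\rangle=\delta\int A(\lambda)\,d\nu(\lambda)$ for every real polynomial $A$. For real polynomials $Y$ and $A$ in $\lambda$, write
\[
[Y,A]=Y(\Lambda)h+C_0A(\Lambda)h\in L_0^2 .
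\]
We also use the rescaled variable $u=\lambda/a\in[0,1]$.

\begin{lemma}\label{lem:spec}
For all real polynomials $Y,A,B$:
\begin{enumerate}
\item[(i)] $\|[Y,A]\|_2^2=\delta\int(Y^2+\lambda A^2)\,d\nu$;
\item[(ii)] $C(\one+[Y,A])=[1-\lambda A,\,Y]-\delta\int Y\,d\nu$;
\item[(iii)] $\|[-\lambda B,A]\|_\infty\le\|[A,B]\|_2+\delta\,|\int A\,d\nu|\le(1+\sqrt\delta)\,\|[A,B]\|_2$;
\item[(iv)] $\int\lambda\,d\nu\le a-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product of $C_0$ with a polynomial in $\Lambda$ is skew-adjoint. Hence the two terms of $[Y,A]$ are orthogonal, which gives (i), and $\langle h,[Y,A]\rangle=\delta\int Y\,d\nu$. Since $C_0[Y,A]=[-\lambda A,Y]$, part (ii) follows from~\eqref{eq:C0}. For (iii), apply~\eqref{eq:C0} to $\phi=[A,B]$ and use $\|C\phi\|_\infty\le\|\phi\|_2$ and $|\langle h,\phi\rangle|\le\sqrt\delta\|\phi\|_2$. Finally, $\delta\int\lambda\,d\nu=\|C_0h\|_2^2=\|Ch\|_2^2-\delta^2\le a\delta-\delta^2$.
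\end{proof}

\subsection{Majorants}

We bound each $f_v$ pointwise by a function whose linear part we can follow through the tree.

\begin{definition}
Let $m>0$, $\ell\in L_0^2$ and $\eta\ge0$. The triple $(m,\ell,\eta)$ is a \emph{majorant} of $f$ if $f\le m(1+\ell+E)$ for some function $E\ge0$ with $2\int E\le\eta$.
\end{definition}

\begin{lemma}\label{lem:maj}
\begin{enumerate}
\item[(i)] If $(m,\ell,\eta)$ is a majorant of $f$, then $\int f\le\exp(\log m+\eta)$. Moreover, $(m,\ell',\eta+\|\ell-\ell'\|_2)$ is a majorant of $f$ for every $\ell'\in L_0^2$.
\item[(ii)] If $\gamma>-1$ and $\ell\in L^2_0$, then $\bigl(1+\gamma,\ \ell,\ |\gamma|\,\|\ell\|_2/(1+\gamma)\bigr)$ is a majorant of $1+\gamma+\ell$.
\item[(iii)] Let $(m_c,\ell_c,\eta_c)$ be a majorant of $f_c$ for each child $c$ of $v$, and put
\[
Z_v=\sum_c\bigl(\eps_cC(\one+\ell_c)+\eta_c\bigr).
\]
Then $f_v\le(\prod_cm_c)\exp(Z_v)$. If $v$ is single, then $f_v\le m_c(1+Z_v)$.
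\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (i) is immediate. For the second, add $(\ell-\ell')_+$ to $E$ and note that $2\int(\ell-\ell')_+=\|\ell-\ell'\|_1$. Applying this to the majorant $(1+\gamma,\ell/(1+\gamma),0)$ gives (ii). Since the kernel of $K_\eps$ takes values in $[0,2]$,
\[
0\le K_{\eps_c}f_c\le m_c\bigl(1+\eps_cC(\one+\ell_c)+\eta_c\bigr).
\]
Together with $1+y\le e^y$, this proves (iii).
\end{proof}

Here is the plan of the proof. In Section~\ref{sec:orient} we choose the orientation, independently of $W$. The linear part of $f_v$ is described by two polynomials, and we arrange that their values at $0$ and $a$ are bounded, however large the degrees are. Each polynomial is then a bounded linear function plus a remainder. In Section~\ref{sec:small} we treat small $\delta$, where the remainders are carried through the tree. In Section~\ref{sec:large} we treat large $\delta$, where we can afford to discard each remainder as soon as it appears. Section~\ref{sec:proof} combines the two cases.

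The division according to $d_1(W)$ is taken from~\cite{CL}. Expansions around the constant tournamenton are used in~\cite{CL,GIKK,HMNTW}. Pairing an incoming branch with an outgoing one goes back to~\cite{FHMZ,HMNTW}, where the two branches are isomorphic.

\section{The Orientation}\label{sec:orient}

Given an orientation of $T$, define polynomials recursively by
\begin{equation}\label{eq:rec}
A_v=\sum_c\eps_cY_c,\qquad B_v=\sum_c\eps_cA_c,\qquad Y_v=o_v-\lambda B_v,\qquad\text{where } o_v=\sum_c\eps_c .
\end{equation}
By induction, reversing every edge of $T_v$ leaves $A_v$ unchanged and changes the signs of $B_v$ and $Y_v$. Put
\[
n_v=A_v(0),\qquad p_v=A_v(a),\qquad s_v=n_v-p_v,\qquad b_v=B_v(a).
\]
The linear interpolant of $A_v$ and the two remainders are
\[
L_v=(1-u)n_v+up_v,\qquad D_v=A_v-L_v,\qquad H_v=B_v-b_v .
\]
We have $Y_c=o_c-\lambda b_c-\lambda H_c$, and $\lambda H_c$ vanishes at $0$ and $a$. Hence
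\begin{equation}\label{eq:rem}
L_v=\sum_c\eps_c(o_c-\lambda b_c),\qquad D_v=-\lambda\sum_c\eps_cH_c,\qquad H_v=\sum_c\eps_c\bigl((1-u)s_c+D_c\bigr).
\end{equation}
Finally, put $P=\sum_vp_v$, $\Delta=\sum_v|s_v|$ and $\mu=\min\{N,P\}$.

\begin{lemma}\label{lem:orient}
There is an orientation of $T$ with the following properties.
\begin{enumerate}
\item[(i)] Every even vertex has $o_v=0$. We have $n_v=1$ if $v$ has an odd number of single children, and $n_v=0$ otherwise.
\item[(ii)] Every vertex satisfies
\[
0\le p_v\le1,\qquad |b_v|\le\min\Bigl\{1,\sum_cp_c\Bigr\},\qquad |s_v|\le\min\Bigl\{2a,\ a\sum_c|b_c|\Bigr\}.
\]
If $v$ and its child are both single, then $p_v\ge1-a$.
\item[(iii)] For every $\lambda\in[0,a]$,
\[
\sum_v\bigl(D_v^2+\lambda H_v^2\bigr)\le3.1\,\frac{u(1-u)}{1+u}\,\mu .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We construct a random orientation from the leaves upwards. Suppose that the subtrees $T_c$ at the children of $v$ have been oriented and satisfy (i) and (ii).

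\emph{Step 1: the edges at $v$.} If $v$ is single, put $\eps_c=1$. Otherwise, list the children in increasing order of $p_c$ and split the list into consecutive pairs. Give each pair the signs $(1,-1)$ or $(-1,1)$, independently and uniformly. Then $o_v=0$, and the differences of $p_c$ within the pairs sum to at most $\max_cp_c$. In both cases
\begin{equation}\label{eq:bmax}
|b_v|\le\max_cp_c\le1,
\end{equation}
where an empty maximum is $0$.

\emph{Step 2: reversing subtrees.} Let $\widehat Y_c=\pm Y_c$, with the sign chosen so that $\widehat Y_c(a)\ge0$. Then
\[
\bigl(\widehat Y_c(0),\widehat Y_c(a)\bigr)=
\begin{cases}(1,\ 1-a|b_c|)&\text{if $c$ is single,}\\ (0,\ a|b_c|)&\text{if $c$ is even.}\end{cases}
\]
Reversing $T_c$ changes the sign of $Y_c$ and does not affect $B_v$. So we may make $A_v$ equal to any sum $\sum_c\pm\widehat Y_c$.

List the single children in increasing order of $|b_c|$. If their number is odd, remove the first one and call it $c_0$. Split the rest into consecutive pairs. Do the same for the even children, except that if their number is odd, the first one is paired with a dummy child whose polynomials are all zero. Let
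\[
R=\sum_{\text{pairs }\{c,c'\}}\pm(\widehat Y_c-\widehat Y_{c'})
\]
with independent uniform signs, and then replace $R$ by $-R$ if $R(a)<0$. Reverse subtrees so that $A_v=\widehat Y_{c_0}-R$ if $c_0$ exists, and $A_v=R$ otherwise.

Since $R(0)=0$, property (i) holds at $v$. If $c_0$ does not exist, each of the two lists contributes at most $a$ to $R(a)$, so $p_v=-s_v\in[0,2a]$. If $c_0$ exists, the list of single children contributes at most $a(1-|b_{c_0}|)$, so
\[
s_v=1-p_v=a|b_{c_0}|+R(a)\in[0,2a].
\]
As $2a<1$, we get $p_v\in[0,1]$ in both cases. Also $|s_v|\le a\sum_c|b_c|$. If $v$ and its child are single, then $R=0$ and $p_v\ge1-a$. Later reversals preserve these properties, so every outcome satisfies (i) and (ii).

\emph{The remainders.} We show that some outcome satisfies (iii). Regard all polynomials as polynomials in $u$, and let $\|\cdot\|$ be the Euclidean norm of the coefficient vector. Define the polynomials
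\[
\alpha_v=\frac{A_v-p_v}{1-u},\qquad \beta_v=\sum_c\eps_c\alpha_c,\qquad \zeta_v=a\sum_c\eps_c\beta_c .
\]
Their norms are not affected by later reversals. By~\eqref{eq:rem},
\begin{equation}\label{eq:abz}
H_v=(1-u)\beta_v,\qquad D_v=-u(1-u)\zeta_v,\qquad \alpha_v=s_v-u\zeta_v .
\end{equation}
In particular, $\|\alpha_v\|^2=s_v^2+\|\zeta_v\|^2$.

We use the identity $\EE\|\sum\pm x_i\|^2=\sum\|x_i\|^2$ for independent uniform signs, conditioning each time on the subtrees $T_c$. If $v$ is single, then $\|\beta_v\|=\|\alpha_c\|$. For every $v$, Step 1 gives
\begin{equation}\label{eq:beta}
\EE\|\beta_v\|^2\le2\sum_c\EE\|\alpha_c\|^2 .
\end{equation}
By Step 2, $\zeta_v/a=\pm\beta_{c_0}\pm\xi$. Here the first term is absent if $c_0$ does not exist, and $\xi$ is a sum over the pairs, with independent signs, of vectors $\beta_c\pm\beta_{c'}$. The conditional expectation of $\|\xi\|^2$ is at most $2\sum_{c\ne c_0}\|\beta_c\|^2$. Use $\|x+y\|^2\le5\|x\|^2+\frac54\|y\|^2$, and recall that $c_0$ is single. With~\eqref{eq:beta} for the even children, we get
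\begin{equation}\label{eq:zeta}
\EE\|\zeta_v\|^2\le a^2\Bigl(5\sum_{c\text{ single}}\EE\|\beta_c\|^2+\frac52\sum_{c\text{ even}}\EE\|\beta_c\|^2\Bigr)\le5a^2\sum_{w}\EE\|\alpha_w\|^2,
\end{equation}
where $w$ runs over the grandchildren of $v$. Since $5a^2<1$, summing over $v$ gives
\begin{equation}\label{eq:alpha}
\EE\sum_v\|\alpha_v\|^2\le\frac1{1-5a^2}\,\EE\sum_vs_v^2 .
\end{equation}

Next put $S_i=\sum_{v:\,n_v=i}s_v^2$ and $P_1=\sum_{v:\,n_v=1}p_v$, so that $P_1\le\mu$. In Step 2, the conditional expectation of $R(a)^2$ is
\[
a^2\sum_{\text{pairs}}(|b_c|-|b_{c'}|)^2\le a^2\sum_{c\ne c_0}b_c^2 .
\]
Thus $\EE s_v^2\le a^2\,\EE\sum_cb_c^2$ if $n_v=0$, and $\EE s_v^2\le2a^2\,\EE\sum_cb_c^2$ if $n_v=1$. By~\eqref{eq:bmax},
\[
\EE\bigl(S_0+\tfrac12S_1\bigr)\le a^2\,\EE\sum_vp_v^2\le a^2\,\EE(P_1+S_0).
\]
As $1-a^2\ge1/2$, this gives $\EE\sum_vs_v^2\le2a^2\,\EE P_1$. Let $Q=\sum_v(\|\zeta_v\|^2+a\|\beta_v\|^2)$. By~\eqref{eq:beta}--\eqref{eq:alpha},
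\[
\EE Q\le\frac{2a^2(5a^2+2a)}{1-5a^2}\,\EE P_1\le3.1\,\EE P_1 .
\]
Fix an outcome with $Q\le3.1P_1$. For $0\le u<1$, the Cauchy--Schwarz inequality gives $\phi(u)^2\le\|\phi\|^2/(1-u^2)$ for every polynomial $\phi$. By~\eqref{eq:abz},
\[
\sum_v(D_v^2+\lambda H_v^2)\le\frac{u(1-u)^2}{1-u^2}\,Q\le3.1\,\frac{u(1-u)}{1+u}\,\mu .
\]
At $u=1$ both sides of (iii) vanish.
\end{proof}

We fix this orientation for the rest of the paper. Note that $0\le L_v\le1$ on $[0,a]$. Summing the bounds in Lemma~\ref{lem:orient}(ii) gives
\begin{equation}\label{eq:Delta}
|N-P|\le\Delta\le a\sum_v|b_v|\le aP .
\end{equation}
Put $\Gamma(\lambda)=\sum_vL_v(\lambda)=(1-u)N+uP$. Then, on $[0,a]$,
\begin{equation}\label{eq:Gamma}
\Gamma\ge\mu\ge\frac N{1+a}\qquad\text{and}\qquad\Gamma\ge(1-a+\lambda)P .
\end{equation}

In both regimes the main term will be $-\delta\int F\,\Gamma\,d\nu$, where
\begin{equation}\label{eq:F}
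F(\lambda)=\min\bigl\{1-r-\kappa\lambda^2,\ \ 1-\kappa\lambda,\ \ 1-g\lambda-\kappa\lambda^2\bigr\}
\end{equation}
for suitable positive constants $r,g,\kappa$. The three expressions will come from the single vertices, the even vertices with a single parent, and the other even vertices.

\section{The Small-$d_1$ Regime}\label{sec:small}

The aim of this section is the following lemma.

\begin{lemma}\label{lem:small}
If $0<\delta\le1/25$, then $\int f_\rho\le\exp(-\delta\mu/50)$.
\end{lemma}

We use the constants
\[
r=0.33,\qquad g=7/6,\qquad \kappa=1.32\,g=1.54 .
\]
Let $w_v=1.32$ if $v$ has a single parent, and $w_v=1$ otherwise. We construct majorants $(m_v,\ell_v,\eta_v)$ of $f_v$ with $\ell_v=[Y_v,A_v]$, and follow the quantity $\Phi_v=\log m_v+w_v\eta_v$. By Lemma~\ref{lem:spec}(ii) and~\eqref{eq:rec},
\begin{equation}\label{eq:Zsmall}
Z_v=\sum_c\eta_c-\delta\int A_v\,d\nu+\ell_v .
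\end{equation}
Write $J_v=D_v^2+\lambda H_v^2$. In the next two lemmas, $\delta\le 1/25$ and majorants at the children of $v$ are given.

\begin{lemma}\label{lem:small-single}
If $v$ is single, then the majorant at $v$ can be chosen so that
\[
\Phi_v-\Phi_c\le\delta\int\bigl(-(1-r)L_v+1.32|D_v|+\lambda J_v\bigr)\,d\nu .
\]
\end{lemma}

\begin{proof}
Put $G=\delta\int L_v\,d\nu\in[0,\delta]$, $d=\delta\int|D_v|\,d\nu$ and $\gamma=\eta_c+d-G$. By Lemma~\ref{lem:maj}(iii) and~\eqref{eq:Zsmall}, $f_v\le m_c(1+\gamma+\ell_v)$. By Lemma~\ref{lem:maj}(ii), we may take
\[
m_v=m_c(1+\gamma),\qquad \eta_v=y\|\ell_v\|_2,\qquad\text{where } y=\frac{|\gamma|}{1+\gamma}.
\]
Now $\ell_v=[o_v-\lambda b_v,L_v]+[-\lambda H_v,D_v]$. Since $|o_v-\lambda b_v|=1-\lambda p_c\le1$, the first term has norm at most $\sqrt{\delta(1+a)}\le0.24$. The second has norm $z$, where $z^2=\delta\int\lambda J_v\,d\nu$.

For $\gamma\ge0$ we have $\gamma-\log(1+\gamma)\ge y^2/2$. For $-0.04\le\gamma<0$ we have $\gamma-\log(1+\gamma)\ge\gamma^2/2\ge(0.96y)^2/2$. Also $1.32\,yz\le(0.96y)^2/2+z^2$. Therefore
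\[
\log(1+\gamma)+1.32\,\eta_v\le\gamma+0.3168\,y+z^2 .
\]
Since $y\le\eta_c+d+G/0.96$, the right-hand side is at most $1.32(\eta_c+d)-0.67G+z^2$. The lemma follows because $w_v\le1.32=w_c$.
\end{proof}

\begin{lemma}\label{lem:small-even}
If $v$ is even, then the majorant at $v$ can be chosen so that
\[
\Phi_v-\sum_c\Phi_c\le\delta\int\Bigl(-(1-w_vg\lambda)L_v+|D_v|+\kappa\lambda^2\bigl(|b_v|+2|H_v|\bigr)+\bigl(\kappa\lambda+\tfrac16\bigr)J_v\Bigr)d\nu .
\]
\end{lemma}

\begin{proof}
Let $\varphi(x)=x-\log(1+x+gx^2/2)$ for $x\in\mathbb R$. Then $\varphi(0)=0$ and
\[
\varphi'(x)=\frac{\frac7{12}\,x\,(x-\frac27)}{1+x+\frac7{12}x^2}.
\]
The denominator is positive, so $\varphi\le0$ on $(-\infty,2/7]$. For $x\ge2/7$ the denominator is at least $(1+\sqrt{7/3})x$, so $\varphi'(x)\le0.231(x-2/7)$. Hence $\varphi(x)\le0.1155\,(x-2/7)_+^2$ for all $x$.

Here $\ell_v=[-\lambda B_v,A_v]$. We have $[A_v,B_v]=[L_v,b_v]+[D_v,H_v]$, and the last term has norm $j$, where $j^2=\delta\int J_v\,d\nu$. By Lemma~\ref{lem:spec}(iii),
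\[
\|\ell_v\|_\infty\le1.2\bigl(\sqrt{\delta(1+a)}+j\bigr)\le\tfrac27+1.2j .
\]
Thus $\varphi(\ell_v)\le j^2/6$, that is, $\exp(\ell_v)\le\exp(j^2/6)(1+\ell_v+g\ell_v^2/2)$. By Lemma~\ref{lem:maj}(iii) and~\eqref{eq:Zsmall}, and since $w_c=1$, there is a majorant with $\eta_v=g\|\ell_v\|_2^2$ and
\[
\Phi_v-\sum_c\Phi_c=\delta\int\Bigl(-A_v+w_vg(\lambda A_v^2+\lambda^2B_v^2)+\tfrac16J_v\Bigr)d\nu .
\]
Substitute $A_v=L_v+D_v$ and $B_v=b_v+H_v$. The coefficient $2w_vg\lambda L_v-1$ of $D_v$ lies in $[-1,1]$, because $\kappa a<1$. Using $L_v^2\le L_v$, $|b_v|\le1$ and $w_vg\le\kappa$, we obtain the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Sum the bounds of Lemmas~\ref{lem:small-single} and~\ref{lem:small-even} over all vertices. The left-hand sides add up to $\Phi_\rho$. At an even vertex, use
\[
|b_v|\le\sum_cp_c\le\sum_c\bigl(L_c+(1-u)|s_c|\bigr).
\]
This adds $\kappa\lambda^2$ to the coefficient of $L_c$ exactly when $c$ has an even parent. So every $L_v$ has coefficient at most $-F$, and
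\begin{equation}\label{eq:sumsmall}
\Phi_\rho\le\delta\int\Bigl(-F\,\Gamma+\Sigma+\bigl(\kappa\lambda+\tfrac16\bigr)\sum_vJ_v\Bigr)d\nu,
\end{equation}
where $\Sigma=1.32\sum_v|D_v|+2\kappa\lambda^2\sum_v|H_v|+\kappa\lambda^2(1-u)\Delta$.

By~\eqref{eq:rem}, $\sum|D_v|\le\lambda\sum|H_v|$ and $\sum|H_v|\le(1-u)\Delta+\sum|D_v|$. Hence $\sum|H_v|\le(1-u)\Delta/(1-\lambda)$. Using~\eqref{eq:Delta}, \eqref{eq:Gamma} and $(1-\lambda)(1-a+\lambda)\ge1-a$, we get
\[
\Sigma\le\frac{\lambda(1.32+3\kappa\lambda)}{1-\lambda}(1-u)\Delta\le\frac{a^2(1.32+3\kappa a)}{1-a}\,u(1-u)\Gamma\le0.89\,u(1-u)\Gamma .
\]
The function $(\kappa au+\frac16)/(1+u)$ is increasing in $u$. So Lemma~\ref{lem:orient}(iii) gives
\[
\bigl(\kappa\lambda+\tfrac16\bigr)\sum_vJ_v\le\frac{3.1(\kappa a+\frac16)}2\,u(1-u)\Gamma\le1.23\,u(1-u)\Gamma .
\]
The integrand in~\eqref{eq:sumsmall} is therefore at most $-\bigl(F-2.12u(1-u)\bigr)\Gamma$. By~\eqref{eq:F}, the function $F-2.12u(1-u)$ is at least the minimum of
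\[
0.67-2.12u+1.867u^2,\qquad 1-2.745u+2.12u^2,\qquad 1-2.593u+1.867u^2 .
\]
Completing the square shows that each of these exceeds $0.06$. Thus $\Phi_\rho\le-0.06\,\delta\mu$, and Lemma~\ref{lem:maj}(i) finishes the proof.
\end{proof}

\section{The Large-$d_1$ Regime}\label{sec:large}

We now prove the same bound for the remaining values of $\delta$.

\begin{lemma}\label{lem:large}
If $1/25\le\delta\le1/3$, then $\int f_\rho\le\exp(-\delta\mu/50)$.
\end{lemma}

Choose $r,g,\theta$ from the table below and put $\kappa=(1+r)g$. The last three columns give lower bounds for the function~\eqref{eq:F}.
\[
\begin{array}{c|ccc|ccc}
\text{range of }\delta&r&g&\theta&F(0)&F(3a/5)&F(a)\\ \hline
{[0.04,\,0.07]}&0.33&1.14&0.50&0.67&0.58&0.280\\
{[0.07,\,0.13]}&0.47&1.21&0.39&0.53&0.42&0.217\\
{[0.13,\,0.22]}&0.54&1.30&0.30&0.46&0.34&0.130\\
{[0.22,\,1/3]}&0.61&1.40&0.24&0.39&0.25&0.019
\end{array}
\]
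Put $\sigma=\sqrt{\delta(1+a-\delta)}$ and $M=\sigma+\delta$. The constants satisfy
\begin{equation}\label{eq:right}
\sigma\le r,\qquad \min\Bigl\{\frac\sigma{1-\delta},\ \frac25+\frac{9\sigma^2}{20-12\delta}\Bigr\}\le r,\qquad \frac{2(e^M-1-M)}{M^2}\le g .
\end{equation}
Indeed, the three left-hand sides increase with $\delta$. At the right endpoints of the four ranges they are at most
\[
(0.306,0.329,1.139),\quad(0.408,0.469,1.207),\quad(0.511,0.536,1.296),\quad(0.598,0.602,1.399).
\]
Evaluating at the left endpoints shows likewise that
\begin{equation}\label{eq:left}
\max\{0.0994,\ 0.0691(1+r)\}\le\theta\sqrt\delta,\qquad r\le1.78\sqrt\delta,\qquad g(1+a)(a-\delta)\le0.59 .
\end{equation}

\subsection{Discarding the remainders}

In this section the majorant of $f_v$ has linear part $\ell_v=[o_v-\lambda b_v,L_v]$, and we put $\Phi_v=\log m_v+\eta_v$. Let $k_v=\sum_c\eps_cn_c$, and let $k_v'$ be the point of $[-1,1]$ nearest to $k_v$. Put
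\[
G_v=\delta\int L_v\,d\nu,\qquad \tau_v=k_v'-b_v,\qquad \omega_v=|k_v-k_v'|,\qquad q=[\lambda(1-u),0].
\]
We have $\sum_c\eps_cL_c=b_v+(1-u)(k_v-b_v)$. So Lemma~\ref{lem:spec}(ii) and~\eqref{eq:rem} give
\begin{equation}\label{eq:Zlarge}
Z_v=\sum_c\eta_c-G_v+\ell_v-(k_v-b_v)q\ \le\ \sum_c\eta_c-G_v+\omega_v\|q\|_\infty+\ell_v',
\end{equation}
where
\[
\ell_v'=\ell_v-\tau_vq=[o_v-\lambda B_v',L_v],\qquad B_v'=(1-u)k_v'+ub_v .
\]
Note that $|B_v'|\le\min\{1,\sum_cL_c\}$. Thus one part of the remainder is discarded in the supremum norm. The other part, $\tau_vq$, will be discarded in the smaller $L^2$ norm. The next lemma bounds the total cost.

\begin{lemma}\label{lem:cost}
Let $\psi=\min\{1,\frac52(1-u)\}$. Then
\[
\sum_v\bigl((1+r)|\tau_v|\,\|q\|_2+\omega_v\|q\|_\infty\bigr)\le\delta\mu\,\theta\int\frac{1+\psi}2\,d\nu .
\]
\end{lemma}

\begin{proof}
Let $X=\sum_v((1-a)|\tau_v|+\omega_v)$. We claim that $X\le a\mu$. Since $b_v\in[-1,1]$,
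\[
|\tau_v|+\omega_v=|k_v-b_v|\le\sum_c|s_c| .
\]
This gives $X\le\Delta\le aP$, and also $X\le(1-a)\Delta+a\sum_v\omega_v$. Next,
\[
\omega_v+|b_v|\le\sum_c(n_c+|s_c|).
\]
Indeed, if some $n_c=1$, then $\omega_v\le\sum_cn_c-1$ and $|b_v|\le1$. Otherwise $\omega_v=0$ and $|b_v|\le\sum_cp_c=\sum_c|s_c|$. Summing and using~\eqref{eq:Delta}, we get $\Delta+a\sum_v\omega_v\le a(N+\Delta)$. Hence $X\le aN$, which proves the claim.

On $[0,1]$ we have $u(1-u)^2\le\frac4{27}\psi$ and $u^2(1-u)^2\le\frac1{16}\psi$. Put $\Psi=\int\psi\,d\nu$. By Lemma~\ref{lem:spec}(iii) and (i),
\begin{equation}\label{eq:q}
\|q\|_\infty\le\|[0,1-u]\|_2\le\sqrt{\frac{4a}{27}}\sqrt{\delta\Psi},\qquad \|q\|_2\le\frac a4\sqrt{\delta\Psi}.
\end{equation}
The sum in the lemma is therefore at most
\[
a\mu\,\max\Bigl\{\sqrt{\frac{4a}{27}},\ \frac{(1+r)a}{4(1-a)}\Bigr\}\sqrt{\delta\Psi}.
\]
We have $a\sqrt{4a/27}\le0.0994$ and $a^2/(4(1-a))\le0.0691$. Now use~\eqref{eq:left} and $\sqrt\Psi\le(1+\Psi)/2$.
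\end{proof}

\subsection{The majorants}

\begin{lemma}\label{lem:large-local}
The majorants can be chosen with the following properties.
\begin{enumerate}
\item[(i)] If $v$ is even, then $\Phi_v-\sum_c\Phi_c=-G_v+\omega_v\|q\|_\infty+\eta_v$, and
\[
\eta_v\le g\delta\int\Bigl(\lambda L_v+\lambda^2\sum_cL_c\Bigr)d\nu+|\tau_v|\,\|q\|_2 .
\]
\item[(ii)] If $v$ is single, then $\Phi_v-\Phi_c\le-(1-r)G_v+|\tau_v|\,\|q\|_2+r\eta_c$. The term $r\eta_c$ can be omitted if $c$ is single.
\end{enumerate}
\end{lemma}

\begin{proof}
We work from the leaves upwards, and show in addition that $r\eta_v\le0.73\delta$ for even $v$ and $\eta_v\le1.15\delta$ for single $v$.

Let $v$ be even. Then $\ell_v'=[-\lambda B_v',L_v]$, and Lemma~\ref{lem:spec} gives $\|\ell_v'\|_\infty\le\sigma+\delta=M$. The function $(e^x-1-x)/x^2$ is increasing on $\mathbb R$, so~\eqref{eq:right} gives $\exp(\ell_v')\le1+\ell_v'+g\ell_v'^2/2$. By~\eqref{eq:Zlarge} and Lemma~\ref{lem:maj}(iii) and (i), we may take
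\[
\log m_v=\sum_c\Phi_c-G_v+\omega_v\|q\|_\infty,\qquad \eta_v=g\delta\int(\lambda L_v^2+\lambda^2B_v'^2)\,d\nu+|\tau_v|\,\|q\|_2 .
\]
This proves (i). Since $|\tau_v|\le2$, Lemma~\ref{lem:spec}(iv), \eqref{eq:left} and~\eqref{eq:q} give $\eta_v\le0.59\delta+0.203\sqrt\delta$. As $r\le\min\{0.61,1.78\sqrt\delta\}$, we get $r\eta_v\le0.73\delta$.

Let $v$ be single. Then $\omega_v=0$ and $|o_v-\lambda B_v'|=1-\lambda L_c\le1$, so $\|\ell_v'\|_2\le\sigma$. Put $\gamma=\eta_c-G_v\ge-\delta$, so that $f_v\le m_c(1+\gamma+\ell_v')$. We claim that $1+\gamma+\ell_v'$ has a majorant $(m,\ell_v',\eta)$ with
\begin{equation}\label{eq:convert}
\log m+\eta\le\gamma+r|\gamma|\qquad\text{and}\qquad\eta\le r|\gamma| .
\end{equation}
If $\gamma\ge0$ or $\sigma/(1-\delta)\le r$, this follows from Lemma~\ref{lem:maj}(ii) and~\eqref{eq:right}. Otherwise take $m=1+3\gamma/5$. Then
\[
1+\gamma+\ell_v'-m(1+\ell_v')=|\gamma|\bigl(\tfrac35\ell_v'-\tfrac25\bigr)\le\tfrac9{40}|\gamma|\,\ell_v'^2 .
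\]
So we may take $\eta=9|\gamma|\sigma^2/(20-12\delta)$. Since $\log m\le\gamma+\frac25|\gamma|$, the claim again follows from~\eqref{eq:right}.

By Lemma~\ref{lem:maj}(i), we may now put $m_v=m_cm$ and $\eta_v=\eta+|\tau_v|\,\|q\|_2$. Then
\[
\Phi_v-\Phi_c\le-G_v+r|\eta_c-G_v|+|\tau_v|\,\|q\|_2 .
\]
If $c$ is even, this gives (ii), and $r|\gamma|\le r\max\{\eta_c,\delta\}\le0.73\delta$. If $c$ is single, then $G_v\ge(1-a)\delta$ by Lemma~\ref{lem:orient}, so $\eta_c\le1.15\delta\le2G_v$. Hence $|\gamma|\le G_v$. This gives (ii) without the term $r\eta_c$, and again $r|\gamma|\le0.73\delta$. Finally, $|\tau_v|=|s_c|\le2a$ and $\sqrt\delta\ge1/5$. So~\eqref{eq:q} and~\eqref{eq:convert} give
\[
\eta_v\le0.73\delta+\tfrac12a^2\sqrt\delta\le1.15\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Sum the bounds of Lemma~\ref{lem:large-local} over all vertices. For even $v$, the term $\eta_v$ is counted with weight $1+r$ if $v$ has a single parent, and with weight $1$ otherwise. Since $\kappa=(1+r)g$, every $L_v$ has coefficient at most $-F$. The remaining terms are bounded by Lemma~\ref{lem:cost}. The function $F$ is decreasing and $F(a)>0$, so $F\,\Gamma\ge F\mu$. Therefore
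\[
\Phi_\rho\le-\delta\mu\int\Bigl(F-\theta\,\frac{1+\psi}2\Bigr)d\nu .
\]
The function $F$ is concave, and $\psi$ is linear for $u\in[0,3/5]$ and for $u\in[3/5,1]$. So a linear lower bound for the integrand need only be checked at $u=0,3/5,1$. There the integrand equals $F(0)-\theta$, $F(3a/5)-\theta$ and $F(a)-\theta/2$. In the four rows of the table, this gives the lower bounds
\[
0.02,\qquad0.02,\qquad0.13-0.15u,\qquad0.14-0.25u .
\]
By Lemma~\ref{lem:spec}(iv), $\int u\,d\nu\le1-\delta/a$. This is at most $0.68$ in the third row and at most $0.46$ in the fourth. In every case the integral is at least $0.02$, and Lemma~\ref{lem:maj}(i) finishes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:quant}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Let $\vec T$ be the orientation from Lemma~\ref{lem:orient}, and let $W$ be a tournamenton. The case $\delta=0$ was settled in Section~\ref{sec:prelim}. Otherwise $0<\delta\le1/3$ by Theorem~\ref{thm:GIKK}, so Lemma~\ref{lem:small} or Lemma~\ref{lem:large} applies. By~\eqref{eq:density} and~\eqref{eq:Gamma},
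\[
2^{|E(T)|}\,t(\vec T,W)\le\exp(-\delta\mu/50)\le\exp(-\delta N/100).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that the tree has an edge. If it has a branch vertex of even degree, take that vertex as the root. Otherwise take a leaf. The root then has one child or an even number of children. Every other vertex has degree two or odd degree, so it too has one child or an even number of children. By Theorem~\ref{thm:quant}, $t(\vec T,G)\le t(\vec T,W_G)\le2^{-|E(T)|}$ for every tournament $G$.
\end{proof}

\section{Concluding Remarks}

If $N\ge1$, Theorem~\ref{thm:quant} also identifies the extremal tournamentons: $t(\vec T,W)=2^{-|E(T)|}$ exactly when $d_1(W)=0$. For a path with $k\ge1$ edges rooted at one end, our orientation is the consistently directed one and $N=k-1$. The theorem then gives exponential decay in $k$ at a rate proportional to $d_1(W)$, a form of the decay used in~\cite{CL}.

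By Theorem~\ref{thm:main}, a counterexample to Conjecture~\ref{conj} must have at least two branch vertices of even degree. For any choice of root, such a tree has a vertex with an odd number of children that is at least three. This affects our argument in two places.

First, an unpaired child in Step 1 of Lemma~\ref{lem:orient} has to be balanced against the pairs. The factor $5a^2<1$ in~\eqref{eq:zeta} then becomes $9a^2>1$, and we lose control of the remainders. Second, such a vertex has $o_v=\pm1$, so $\ell_v$ contains the term $\pm h$. The estimate $1+y\le e^y$ then costs about $\delta$, even when $L_v=0$ and there is nothing to pay for it. The first case in which both difficulties occur is the following.

\begin{problem}
Prove Conjecture~\ref{conj} for all trees of maximum degree four.
\end{problem}

\end{document}
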